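# A Dichotomy for Checking Refinement of Asynchronous Programs against Deterministic Context-Free Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program refines a specification $K$ if all its traces lie in $K$. For asynchronous programs, refinement is known to be EXPSPACE-complete when $K$ is a Dyck language, and Ackermann-hard when $K$ is the set of prefixes of Dyck words. We explain this gap by a dichotomy that covers every deterministic context-free $K$. A *staircase* consists of five words such that, for $j\le i$, the word $xy^izs^jt$ lies in $K$ exactly when $j<i$. If $K$ has a staircase, refinement is Ackermann-hard for vector addition systems with states (VASS), and undecidable for programs that can cancel tasks. If it has none, refinement is in TOWER for VASS and decidable for all standard well-structured models. For recursive asynchronous programs with cancellation, it then reduces to refinement of sequential programs. The TOWER bound is optimal. We also show that refinement of recursive asynchronous programs against well-matched visibly pushdown automata is 2EXPSPACE-complete.

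## 1 Introduction

An asynchronous program keeps a buffer of pending tasks. A scheduler repeatedly removes a task and runs it to completion. While running, the task may recurse, update shared state, emit events and post further tasks. Many event libraries also let it cancel pending tasks. The event sequences of a program $\mathcal P$ form a language $L(\mathcal P)$, and the refinement problem asks whether $L(\mathcal P)\subseteq K$ for a specification $K$.

For regular $K$, the problem is well understood [11]. Baumann, Ganardi, Majumdar, Thinniyam and Zetzsche [3] took the first step towards context-free specifications. They proved EXPSPACE-completeness for Dyck languages, for programs without cancellation. They also observed that the problem becomes Ackermann-hard if $K$ consists of the *prefixes* of Dyck words. This raises the question of which context-free specifications can be checked in the presence of unboundedly many tasks.

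We show that, among all deterministic context-free specifications, the prefix example is the only obstacle that concurrency creates. Either $K$ contains a copy of it, which we call a staircase, or a finite abstraction of the task buffer suffices to prove every true refinement. For non-recursive programs, this determines exactly when refinement is primitive recursive and, with cancellation, exactly when it is decidable. For recursive programs, it leaves only the sequential problem of including a context-free language in $K$, which we do not classify.

Specifications beyond Dyck languages arise whenever tasks cooperate to produce structured output:

```
request: { emit(<table>); spawn(row); spawn(timeout); }
row:     { render(); if (*) spawn(row); }     // render is recursive
timeout: { cancel(row); emit(</table>); }
```

A Dyck specification says that the tags match. Validity with respect to a schema needs a visibly pushdown language. Our results make this property decidable, even with recursion and cancellation.

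**Checking Inclusion without Ladders.** A ladder is a sequence of prefixes $u_i$ and suffixes $v_i$ in which $u_i$ is compatible with all earlier suffixes but not with $v_i$. If $K$ has no ladder, it distinguishes only finitely many kinds of configurations of a well-structured system. This gives decidability. For complexity bounds, we combine the limitedness theorem for distance automata with Rackoff's induction.

**Extracting Staircases.** An arbitrary ladder is of no use in a reduction, because no program need generate it. Our main technical theorem says that a deterministic context-free language with a ladder has a staircase, which is a periodic ladder. The difficulty lies in $\varepsilon$-moves, which let a short suffix look arbitrarily deep into the stack.

**Related Work.** Inclusion of VASS languages in deterministic context-free languages is decidable by the theorem of Guttenberg, Keskin and Meyer on pushdown VASS [14]. That theorem gives no primitive recursive bound and does not cover resets. The sequential problem goes back to Hopcroft [15]. It is decidable for superdeterministic specifications [13] and for XML schemas [24].

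Jančar and Šíma [16] find, for every non-regular deterministic context-free language, a pattern of the shape $xy^izs^jt$ in the language *or its complement*. For us the side matters: a Dyck language has no staircase, while its complement has one. Absence of ladders is a form of equationality in the sense of Pillay and Srour [21]. Section 4.2 is in the spirit of Noetherian spaces [12] and regular separability [5], and generalizes the argument of [3, Theorem 4.1]. Counter abstraction for asynchronous programs is due to Jhala and Majumdar [17].

## 2 Language-Theoretic Preliminaries

**General Definitions.** We write $\pi_\Sigma$ for the projection onto $\Sigma^*$, and $L(\mathcal G,A)$ for the language of a nonterminal $A$ in a context-free grammar $\mathcal G$. The *quotients* of $K$ are the sets $u^{-1}K=\{v\mid uv\in K\}$. Problems in TOWER are primitive recursive, and Ackermann-hard problems are not [23].

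**Deterministic Pushdown Automata.** We use a standard normal form for deterministic pushdown automata (DPDA); see [2]. A *mode* is a pair $(p,X)$ of a state and a stack symbol. There are two kinds:

- An *unstable* mode has a single rule, which pops $X$ and reads nothing.
- A *stable* mode has exactly one rule for each input letter, which replaces $X$ by at most two symbols.

The bottom symbol $\bot$ is never removed, and stacks are written with the top on the left. The set $L(p,\zeta)$ consists of the words that lead from the configuration $(p,\zeta)$ to an accepting stable mode. The DPDA accepts $L(p_{\rm in},\bot)$. For each state $p$, the set of $\zeta$ such that $(p,\zeta)$ is reachable is accepted by an NFA of polynomial size [8].

We write $(p,\gamma)\xrightarrow{w}(p',\gamma')$ for runs, and $(p,\gamma)\xrightarrow{w}p'$ if $\gamma'$ is empty. A word $t$ *empties* $\gamma$ from $p$ if $(p,\gamma)\xrightarrow{t'}p'$ for some prefix $t'$ of $t$ and some $p'$. We use two facts throughout:

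- If $(p,\gamma)\xrightarrow{w}(p',\gamma')$, then $wt\in L(p,\gamma\beta)$ iff $t\in L(p',\gamma'\beta)$.
- If $t$ does not empty $\gamma$ from $p$, then whether $t\in L(p,\gamma\beta)$ does not depend on $\beta$.

**Visibly Pushdown Languages.** Suppose the alphabet is split into calls, returns and internal letters. A visibly pushdown automaton (VPA) pushes on calls and pops on returns. It can be determinized with an exponential blow-up [1]. The *offset* of a word is its number of calls minus its number of returns. Its *dip* is the maximum of $-\mathrm{offset}(u)$ over its prefixes $u$. A word is *well-matched* if both are $0$, and a VPA is *well-matched* if it accepts only such words.

**Definition 2.1.** A *ladder* for $K$ is a sequence of pairs of words $(u_i,v_i)_{i\in\mathbb N}$ with
$$u_iv_i\notin K\ \text{ for all } i,\qquad u_iv_j\in K\ \text{ for all } j<i .$$
A *staircase* for $K$ is a tuple of words $(x,y,z,s,t)$ such that, for all $0\le j\le i$,
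$$xy^izs^jt\in K\iff j<i .$$

A staircase yields the ladder $(xy^iz,\ s^it)_i$. The prefixes of the Dyck language over $a,\bar a$ have the staircase $(\varepsilon,a,\varepsilon,\bar a,\bar a)$. We prove the following converse in Section 6.

**Theorem 2.2.** *A deterministic context-free language that has a ladder has a staircase.*

**Lemma 2.3.** *If every word lies in only finitely many quotients of $K$, then $K$ has no ladder.*

*Proof.* In a ladder, the quotients $u_i^{-1}K$ with $i\ge1$ all contain $v_0$. They are pairwise distinct, because for $j<i$ the word $v_j$ lies in $u_i^{-1}K$ but not in $u_j^{-1}K$. ∎

The lemma applies to well-matched VPA. It also applies to DPDA that accept with empty stack and make boundedly many consecutive $\varepsilon$-moves, including the superdeterministic ones of [13]. In both cases, $v$ can only be accepted from stacks of height $O(|v|+1)$.

## 3 Asynchronous Programs

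We use the model of [3, 11], with cancellation attached to rules. A *program* is a tuple $\mathcal P=(Q,\Sigma,\Gamma,\mathcal G,\Delta,q_0,q_f,\gamma_0)$. Here $Q$ is a finite set of states, $\Sigma$ is an alphabet of events, $\Gamma$ is an alphabet of handler names, and $\mathcal G$ is a context-free grammar over $\Sigma\cup\Gamma$. The finite set $\Delta$ consists of rules $(q,a,C,A,q')$, where $a\in\Gamma$, $C\subseteq\Gamma$, and $A$ is a nonterminal.

Configurations are pairs $(q,\mathbf m)\in Q\times\mathbb N^\Gamma$. The rule above is enabled in $(q,\mathbf m)$ if $\mathbf m(a)\ge1$. It removes one $a$ and sets the entries in $C$ to $0$. It then chooses $u\in L(\mathcal G,A)$, adds the handler names occurring in $u$, and moves to $q'$. The step is labelled $\pi_\Sigma(u)$.

For a configuration $c$, let $L(c)$ be the set of traces of runs from $c$ to state $q_f$. Then $L(\mathcal P)=L(c_0)$, where $c_0$ has state $q_0$ and a single pending $\gamma_0$. We order configurations with the same state componentwise. This is a well-quasi-order, and $c\le c'$ implies $L(c)\subseteq L(c')$.

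A program is *without cancellation* if $C=\emptyset$ in all rules. It is *non-recursive* if $\mathcal G$ is right-linear.

**Theorem 3.1 (Main Theorem).** *Let $K$ be a deterministic context-free language, and consider the problem of deciding $L(\mathcal P)\subseteq K$.*

1. *If $K$ has a staircase, the problem is undecidable for non-recursive programs. It is Ackermann-hard for non-recursive programs without cancellation.*
2. *If $K$ has no staircase, the problem is decidable for non-recursive programs. It is in TOWER for non-recursive programs without cancellation.*
3. *For arbitrary programs, the problem is decidable if and only if $K$ has no staircase and inclusion of context-free languages in $K$ is decidable.*

The algorithms in part 2 are uniform in a DPDA for $K$. We complement the dichotomy with two tight bounds.

**Theorem 3.2.**

1. *Given a program $\mathcal P$ without cancellation and a well-matched VPA $\mathcal A$, deciding $L(\mathcal P)\subseteq L(\mathcal A)$ is 2EXPSPACE-complete. Hardness holds for a fixed $\mathcal A$ and non-recursive programs.*
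2. *There is a deterministic context-free language without a staircase for which refinement of non-recursive programs without cancellation is TOWER-complete.*

## 4 Checking Inclusion for VASS and Well-Structured Systems

### 4.1 Models, and specifications with a staircase

A *VASS* is an NFA with $\varepsilon$-edges and counters over $\mathbb N$, all initially zero. Each edge may increment or decrement one counter, and acceptance is by final state. In a *reset VASS*, an edge may also set a counter to zero.

Non-recursive programs and reset VASS translate into each other in polynomial time, with cancellation corresponding to resets. In one direction, the right-linear grammar is simulated in the finite control. In the other, counters become handler names. One extra handler, which always reposts itself, executes the edges that do not decrement.

A *well-structured transition system* (WSTS) is a labelled transition system whose configurations are well-quasi-ordered, such that larger configurations simulate smaller ones and the set of final configurations is upward closed [7]. As for programs, $c\le c'$ implies $L(c)\subseteq L(c')$.

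*Proof of Theorem 3.1(1).* We adapt the reduction for Dyck prefixes in [3]; see also [4]. Let $(x,y,z,s,t)$ be a staircase, and let $M$ be a counter machine. We build a reset VASS $\mathcal V$ with one additional counter $r$.

First, $\mathcal V$ emits $x$. It then simulates $M$ with zero tests replaced by resets. It emits $y$ at each increment of $M$, and increments $r$ at each decrement of $M$. From the final state of $M$, it emits $z$. It then repeatedly decrements $r$ and emits $s$, and finally emits $t$.

Every trace has the form $xy^izs^jt$ with $j\le j_0\le i$, where $i$ and $j_0$ count the increments and decrements of $M$. The difference $i-j_0$ is the sum of the final counter values of $M$ and the values erased by resets. So $j=i$ is possible iff $M$ has a correct run that reaches its final state with all counters zero. By the definition of a staircase, this holds iff $L(\mathcal V)\not\subseteq K$.

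The existence of such a run is undecidable. If $M$ has no zero tests, then $\mathcal V$ is a VASS, and the existence of such a run is Ackermann-hard [6]. ∎

Undecidability carries over to lossy channel systems. A channel holds a counter in unary, and a reset sends a marker and receives everything up to it. Losses add no traces, by monotonicity.

### 4.2 Specifications without ladders

For a configuration $c$, define
$$\mathrm{safe}(c)=\{u\in\Sigma^*\mid uL(c)\subseteq K\}.$$
If $c\le c'$, then $\mathrm{safe}(c)\supseteq\mathrm{safe}(c')$. A step $c\xrightarrow{w}c'$ gives $wL(c')\subseteq L(c)$, and therefore
$$\mathrm{safe}(c)\,w\subseteq\mathrm{safe}(c').\tag{1}$$

**Lemma 4.1.** *Let $K$ be any language without a ladder. In every WSTS and every program, $\mathrm{safe}$ takes only finitely many values.*

*Proof.* Otherwise, take infinitely many configurations with distinct values and extract an increasing sequence $c_0\le c_1\le\cdots$. Then $\mathrm{safe}(c_i)\supsetneq\mathrm{safe}(c_{i+1})$. So there are $u_i\in\mathrm{safe}(c_i)$ and $v_i\in L(c_{i+1})$ with $u_iv_i\notin K$. For $j<i$ we have $v_j\in L(c_{j+1})\subseteq L(c_i)$, and hence $u_iv_j\in K$. This is a ladder. ∎

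**Theorem 4.2.** *Let $K$ be deterministic context-free without a staircase. For every WSTS language $L\subseteq K$ there is a regular $R$ with $L\subseteq R\subseteq K$. Hence inclusion in $K$ is decidable for every class of WSTS for which inclusion in regular languages is decidable.*

*Proof.* By Theorem 2.2 and Lemma 4.1, there are finitely many sets $\mathrm{safe}(c)$. Take them as the states of an NFA. Its edges, initial states and final states are the images of those of the WSTS, so its language $R$ contains $L$.

Since $L\subseteq K$, each initial state contains $\varepsilon$. By (1), each state contains every word that leads to it. Each final state is a subset of $K$, since $\varepsilon\in L(c)$ for final $c$. Thus $R\subseteq K$.

To decide inclusion, search in parallel for such an $R$ and for a word in $L\setminus K$. The test $R\subseteq K$ is effective because the complement of $K$ is context-free. ∎

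The theorem covers reset VASS, transfer VASS and lossy channel systems. In particular, it proves the decidability claim of Theorem 3.1(2).

### 4.3 Short violations in VASS

A *distance automaton* is an NFA whose edges have cost $0$ or $1$. The value of an accepted word is the least cost of an accepting run. We use Hashiguchi's limitedness theorem, with the bound of Leung and Podolskiy [19]: *if the values of an $n$-state distance automaton are bounded, then they are at most $2^{O(n^3)}$.*

**Lemma 4.3.** *Let $\mathcal D$ be a DPDA whose language $K$ has no ladder, and let $\mathcal N$ be an NFA. For every $u$ with $uL(\mathcal N)\not\subseteq K$, there is a $v\in L(\mathcal N)$ with $uv\notin K$ and $|v|\le 2^{\mathrm{poly}(|\mathcal D|+|\mathcal N|)}$.*

*Proof.* First, there is a finite $T\subseteq L(\mathcal N)$ such that, for all $u$, the inclusion $uT\subseteq K$ implies $uL(\mathcal N)\subseteq K$. Otherwise, given $v_0,\dots,v_{i-1}\in L(\mathcal N)$, we could always find $u_i$ and $v_i\in L(\mathcal N)$ that continue a ladder.

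Fix a state $p_0$ of $\mathcal D$. We build a distance automaton that reads a stack word $\zeta$ from the top. Its states are an accepting sink, which loops at cost $0$, and the pairs $(\sigma,p)$ of states of $\mathcal N$ and $\mathcal D$. It starts in $(\sigma,p_0)$ with $\sigma$ initial. On a symbol $X$, it has these edges from $(\sigma,p)$:

- If $(p,X)$ is unstable and pops to $p'$, an edge of cost $0$ to $(\sigma,p')$.
- If $(p,X)$ is stable, an edge of cost $1$ to $(\sigma',p')$ whenever some $w$ satisfies $\sigma\xrightarrow{w}\sigma'$ and $(p,X)\xrightarrow{w}p'$.
- If $(p,X)$ is stable, an edge of cost $1$ to the sink whenever some $w$ is accepted by $\mathcal N$ from $\sigma$ and rejected by $\mathcal D$ from $(p,X)$ without emptying $X$.

Take the product with an NFA for the words $\zeta$ such that $(p_0,\zeta)$ is reachable. The result has polynomial size.

Let $(p_0,\zeta)$ be reachable. A word $v\in L(\mathcal N)\setminus L(p_0,\zeta)$ yields an accepting run on $\zeta$ of cost at most $|v|+1$, by cutting $v$ where the symbols of $\zeta$ are emptied. Conversely, an accepting run of cost $n$ yields such a word of length at most $n\cdot2^{\mathrm{poly}}$. Indeed, the witnesses $w$ for each edge form a nonempty language with a context-free grammar of polynomial size.

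By the choice of $T$, all values are at most $1+\max_{v\in T}|v|$. By the limitedness theorem, they are at most $2^{\mathrm{poly}}$. Apply this to the configuration reached on $u$. ∎

We lift this bound by Rackoff's induction [22]. A *counter system* has a finite state set $Q$, some final states, $d$ counters, and possibly infinitely many transitions. Each transition emits a word, decrements at most one counter, and then adds a vector from $\mathbb N^d$. VASS and programs without cancellation are counter systems.

A *$u$-violation* is a run to a final state whose trace $v$ satisfies $uv\notin K$. For a set $I$ of counters, the system $\mathcal S_I$ ignores the counters of $\mathcal S$ outside $I$. The system $\mathcal S_{I,B}$ also lowers every value above $B$ to $B$. It has at most $|Q|(B+1)^d$ configurations.

**Lemma 4.4.** *Suppose that, for all $I,B,c,u$, if $\mathcal S_{I,B}$ has a $u$-violation from $c$, then it has one with at most $f(B)$ steps. Then the same holds for $\mathcal S$ with the bound $f^{d+1}(0)$, the $(d+1)$-fold iterate.*

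*Proof.* We prove the bound $f^{|I|+1}(0)$ for $\mathcal S_I$ by induction on $|I|$. The base case holds because $\mathcal S_\emptyset=\mathcal S_{\emptyset,0}$.

Let $I\neq\emptyset$ and $B=f^{|I|}(0)$, and take a $u$-violation of $\mathcal S_I$ from $c$. If no counter ever exceeds $B$, it is a violation of $\mathcal S_{I,B}$. Otherwise, cut it at the first configuration in which some counter $a$ exceeds $B$, and let $w$ be the trace so far. By induction, we can replace the remainder by a $uw$-violation of $\mathcal S_{I\setminus\{a\}}$ with at most $B$ steps.

The resulting sequence is executable in $\mathcal S_{I,B}$ from the truncation of $c$. Indeed, a counter is only lowered to $B$ when at most $B$ steps remain, and $a$ has value $B$ at the cut. So in both cases $\mathcal S_{I,B}$ has a $u$-violation with at most $f(B)$ steps. By monotonicity, this is also a violation of $\mathcal S_I$ from $c$. ∎

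Taking $K=\emptyset$ and $f(B)=|Q|(B+1)^d$ gives the classical bound. If a final state is reachable from a configuration, then it is reachable within
$$(|Q|+1)^{(d+1)^d}\ \text{ steps.}\tag{2}$$

*Proof of the TOWER bound in Theorem 3.1(2).* By Theorem 2.2, $K$ has no ladder. For a VASS, $\mathcal S_{I,B}$ is an NFA with $n\le|Q|(B+1)^d$ states, in which each accepted word $v$ has a run of at most $n(|v|+1)$ steps. By Lemma 4.3, we can apply Lemma 4.4 with $f(B)=2^{\mathrm{poly}(|\mathcal D|+|Q|(B+1)^d)}$. Then $f^{d+1}(0)$ is at most a tower of exponentials of height linear in the input size. It suffices to inspect all runs up to this length. ∎

## 5 Checking Inclusion for Programs

### 5.1 The algorithm

Let $\alpha_k(c)$ be the configuration $c$ with all values above $k$ lowered to $k$. The *counter abstraction* $\mathcal P^k$ has a step $\alpha_k(c)\xrightarrow{w}\alpha_k(c')$ for each step $c\xrightarrow{w}c'$ of $\mathcal P$. It starts in $\alpha_k(c_0)$ and accepts in state $q_f$. Clearly $L(\mathcal P)\subseteq L(\mathcal P^k)$.

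To compute the steps, it suffices to consider configurations $c$ with entries at most $k+1$. For a fixed $c$ and a fixed rule, $\alpha_k(c')$ depends only on the numbers of posted names, counted up to $k$. This is a regular condition on the word of the handler. Hence $L(\mathcal P^k)$ is effectively context-free.

**Theorem 5.1.** *If $K$ has no ladder and $L(\mathcal P)\subseteq K$, then $L(\mathcal P^k)\subseteq K$ for some $k$.*

*Proof.* By Lemma 4.1, $\mathrm{safe}$ has finitely many values $S$. Each set $U_S=\{c\mid\mathrm{safe}(c)\subseteq S\}$ is upward closed. Let $k$ bound the entries of the finitely many minimal elements of all these sets.

For $S=\mathrm{safe}(c)$, we have $c\in U_S$, hence $\alpha_k(c)\in U_S$. Together with $\alpha_k(c)\le c$, this gives $\mathrm{safe}(\alpha_k(c))=\mathrm{safe}(c)$.

Now $\varepsilon\in\mathrm{safe}(c_0)$. By (1), every word that leads to $\hat c$ in $\mathcal P^k$ lies in $\mathrm{safe}(\hat c)$. If $\hat c$ has state $q_f$, then $\mathrm{safe}(\hat c)\subseteq K$. ∎

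> **Algorithm 1.** For $k=1,2,\dots$:
> 1. If $L(\mathcal P^k)\subseteq K$, return "$L(\mathcal P)\subseteq K$".
> 2. Inspect the accepting runs of $\mathcal P$ with at most $k$ steps and handler words of length at most $k$. If one has a trace outside $K$, return "$L(\mathcal P)\not\subseteq K$".

*Proof of Theorem 3.1(3).* If both conditions hold, Algorithm 1 is effective and correct, and it terminates by Theorems 2.2 and 5.1. The first condition is necessary by part 1. The second is necessary because every context-free language is the language of a program with one rule. ∎

Lemma 2.3, together with [13] and Theorem 3.2(1), now gives the following.

**Corollary 5.2.** *Refinement of recursive programs with cancellation is decidable against well-matched VPA, and against superdeterministic DPDA that accept by final state and empty stack.*

### 5.2 Visibly pushdown specifications

We prove the upper bound in Theorem 3.2(1). Assume that productions have at most two symbols on the right.

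**Step I: Bounding offsets.** Using [3, Theorem 3.1], check in EXPSPACE that all traces are well-matched, and reject otherwise. Remove the nonterminals that occur in no accepting run, also in EXPSPACE [3, Section 3]. By [3, Lemma 5.2] and its proof, there is an exponential $D$ that bounds the dip and the absolute offset of every word derived from a remaining nonterminal.

Consider a configuration on an accepting run, reached with trace $u$. By (2), it has an accepting continuation with doubly exponentially many steps. Each step changes the offset by at most $D$, and the total offset is $0$. Hence $\mathrm{offset}(u)\le H$ for a doubly exponential $H$.

**Step II: The product.** Determinize and complete $\mathcal A$. Form the counter system whose states are pairs $(q,\kappa)$, where $q\in Q$ and $\kappa$ is a configuration of $\mathcal A$ with at most $H$ symbols above $\bot$. Its transitions perform a step of $\mathcal P$ and run $\mathcal A$ on the label. Its final states are the pairs $(q_f,\kappa)$ with $\kappa$ rejecting. By Step I, a final state is reachable iff $L(\mathcal P)\not\subseteq L(\mathcal A)$.

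There are triply exponentially many states and $|\Gamma|$ counters. So (2) gives a triply exponential bound $\ell$ on the length of a shortest witness. We guess a witness step by step, with counters truncated at $\ell$. A configuration takes doubly exponential space.

**Step III: Checking a step.** We guess a rule with nonterminal $A$, the next configuration $\kappa'$, and a vector $\mathbf p\in[0,\ell]^\Gamma$. We must check that some word in $L(\mathcal G,A)$ takes $\kappa$ to $\kappa'$ and posts at least $\mathbf p$. Recording fewer posts than actually occur is sound, by monotonicity.

On a word derived from any nonterminal, $\mathcal A$ touches only the top $D+1$ stack symbols and replaces them by $O(D)$ symbols. Annotate each nonterminal with the states and these stack windows before and after its word. A binary production guesses the intermediate state and window, and passes the top $D+1$ symbols to its second child. This yields a grammar of doubly exponential size for the words of $L(\mathcal G,A)$ that take $\kappa$ to $\kappa'$.

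Whether a grammar generates a word whose Parikh image is at least a given binary-encoded vector is in NP [25]. So the whole procedure runs in nondeterministic doubly exponential space, and Savitch's theorem concludes the proof. ∎

### 5.3 Lower bounds

We now prove the hardness claims of Theorem 3.2. Using a stack to gain one exponential over Lipton's construction is an idea of Lazić and Totzke [18]. Here the stack must be enforced by a specification without ladders.

**The specifications.** Take calls $0,1$ and returns $\bar0,\bar1$. Let $K_1$ be the set of well-matched words that are *not* Dyck words. It is accepted by a well-matched VPA, so it has no ladder.

Now add square brackets to the alphabet. A *frame* is a matching pair of square brackets. Its *content* consists of the letters inside it that are not part of a nested frame. Let $K_*$ consist of the words in which the square brackets match and some frame has content in $K_1$.

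A DPDA for $K_*$ pushes a marker at each "[", which saves the status of the enclosing frame. It checks the content on the stack above the marker. At "]" it records the outcome and pops down through the marker.

**Lemma 5.3.** *$K_*$ has no ladder.*

*Proof.* Let $(u_i,v_i)$ be a ladder. Since $u_iv_0$ and $u_{j+1}v_j$ lie in $K_*$ for $i\ge1$ and all $j$, there is an $h$ such that every $u_iv_j$ with $i\geq1$ has matching square brackets, with exactly $h$ frames crossing the border between $u_i$ and $v_j$.

Since $u_iv_i\notin K_*$, for $i\ge1$ no frame within $u_i$ or within $v_i$ has content in $K_1$. So for $1\le j<i$, one of the $h$ crossing frames of $u_iv_j$ has content in $K_1$. By Ramsey's theorem, on an infinite set of indices this is the frame at one fixed depth. The two halves of its content form a ladder for $K_1$, a contradiction. ∎

**The reduction.** Let $T_0=2^{2^n}$ and $T_j=2^{T_{j-1}}$. For a counter machine of size $n$, acceptance with counters bounded by $T_1$ is 2EXPSPACE-hard [9]. With the bound $T_n$, it is TOWER-hard under elementary reductions [23].

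A *level-$j$ counter* is a pair of VASS counters with $c+\bar c=T_j$. The tests $c\ne0$ and $c\neq T_j$ decrement and then increment $c$ or $\bar c$. Lipton's construction [20] provides level-$0$ counters with exact equality tests, in polynomial size. For $j\ge1$, we define a macro that uses a level-$(j-1)$ counter $h$ of its own:

```
Loop_j(op):  emit [
   down:     while h ≠ T_{j-1} do { emit 0; h++ }
             op
   up:       if h = 0 then { emit ]; exit }
             either { emit 1̄; h--; goto up }
             or     { emit 0̄ 1; goto down }
```

At the start, level by level, each level-$j$ counter is initialized by $\mathrm{Loop}_j(\bar c\text{++})$. The test $c=0$ is $\mathrm{Loop}_j(\bar c\text{--})$ followed by $\mathrm{Loop}_j(\bar c\text{++})$. The test $c=T_j$ is symmetric. The VASS $\mathcal V$ simulates the given machine with level-$n$ counters. Its size is exponential in $n$.

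Consider an accepting run of $\mathcal V$ whose trace is outside $K_*$. Its square brackets match, so no frame has content in $K_1$. We show by induction on $j$ that all tests are exact.

Suppose this holds on level $j-1$. In each execution of $\mathrm{Loop}_j$, the counter $h$ equals the offset of the content emitted so far. So the content is well-matched. It is not in $K_1$, so it is a Dyck word. At successive executions of `op`, its unmatched calls therefore run through all binary strings of length $T_{j-1}$ in order. Thus `op` is executed exactly $T_j$ times, and initialization and tests are exact on level $j$.

It follows that the machine accepts. Conversely, an accepting run of the machine can be simulated so that all contents are Dyck words, giving a trace outside $K_*$. With Lemma 5.3 and Theorem 3.1(2), this proves Theorem 3.2(2).

For Theorem 3.2(1), use only levels $0$ and $1$, and omit the square brackets. The VASS now has polynomial size. Each trace is a concatenation of well-matched words, one per loop. It lies outside $K_1$ iff all of them are Dyck words, so the same argument applies. ∎

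## 6 Extracting Staircases and the Proof of Theorem 2.2

Let $K$ be accepted by a DPDA, and let $(u_i,v_i)$ be a ladder. Our aim is to find a state $q$, stack words $\delta\ne\varepsilon$ and $\beta$, and input words $s,t$ such that:

- **(S1)** $(q,\delta^n\beta)$ is reachable for all $n\ge1$, and $(q,\delta)\xrightarrow{s}q$;
- **(S2)** $t\notin L(q,\beta)$, but $t\in L(q,\delta^n\beta)$ for all $n\geq1$.

We take $\beta$ and $t$ from one rung of the ladder, and $\delta$ from a much later rung. The danger is that $t$ triggers $\varepsilon$-moves that pass through $\delta$ and inspect $\beta$. We will show that this inspection has the right outcome, since otherwise a minimal witness could be shortened.

### 6.1 From a ladder to a staircase

Fix a non-principal ultrafilter on $\mathbb N$. A property holds for *almost all* $i$ if it holds on a set in the ultrafilter. Such properties include the cofinite ones and are closed under finite conjunction. A function with finitely many values is constant for almost all $i$.

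Let $c_i$ be the stable configuration reached on $u_i$, and put
$$L_\infty=\{v\mid v\in L(c_j)\text{ for almost all }j\}.$$
The ladder gives $v_i\in L_\infty\setminus L(c_i)$. From now on, let $v_i$ be a *shortest* word in this set.

**Step I: A common descent.** We construct states $q_0,q_1,\dots$ and nonempty words $s_0,s_1,\dots$ with the following property. For each $k$ and almost all $i$, there are factorizations
$$c_i=(q_0,\ \gamma_{0,i}\cdots\gamma_{k-1,i}\,\beta_{k,i}),\qquad v_i=s_0\cdots s_{k-1}\,t_{k,i}\tag{3}$$
such that $(q_l,\gamma_{l,i})\xrightarrow{s_l}q_{l+1}$ for $l<k$, and $(q_k,\beta_{k,i})$ is stable. We call the words $\gamma_{l,i}$ *blocks*.

For $k=0$, let $q_0$ be the state of almost all $c_i$. Given (3) for $k$, let $X$ be the top symbol of almost all $\beta_{k,i}$. Let $J$ be the set of indices for which (3) holds with this top symbol, and take $i\in J$.

The word $t_{k,i}$ empties $X$ from $q_k$. Otherwise $v_i$ would be rejected from every $c_j$ with $j\in J$, contradicting $v_i\in L_\infty$. So $t_{k,i}$ has a prefix $w$ with $(q_k,X)\xrightarrow{w}p$ for some $p$. By stability, $w\ne\varepsilon$.

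Replacing $w$ in $v_i$ by another word that leads from $(q_k,X)$ to $p$ changes membership in no $L(c_j)$ with $j\in J$. By minimality of $v_i$, the word $w$ is a shortest such word. So there are finitely many possibilities for $w$, and one of them occurs for almost all $i$. Call it $s_k$.

Let $\gamma_{k,i}$ consist of $X$ and the symbols removed by the subsequent $\varepsilon$-moves. Let $q_{k+1}$ be the state then reached for almost all $i$. This establishes (3) for $k+1$.

**Step II: Falling states and shortcuts.** Choose a morphism $\tau$ from stack words to a finite monoid with two properties:

- $\tau$ recognizes the regular set $\{\zeta\mid(q_0,\zeta)\text{ is reachable}\}$.
- $\tau(\gamma)$ determines the partial function that maps $p$ to $p'$ when $(p,\gamma)\xrightarrow{\varepsilon}p'$.

For each $k$, the *type* $\tau(\gamma_{k,i})$ is the same for almost all $i$. By Ramsey's theorem, we can merge consecutive blocks, along with their words $s_k$, so that $q_1=q_2=\dots=q$ and all blocks with $k\ge1$ have the same idempotent type $e$.

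Let $E$ be the partial function determined by $e$. Call a state $p$ *falling* if $E(p)=p$. From a falling state, the automaton removes any word of type $e$ by $\varepsilon$-moves and ends in the same state. Since $E\circ E=E$, every value of $E$ is falling.

Call a falling state $p$ an *exit* if there are a word $w_p$ and a number $k'\ge2$ such that
$$(q,\ \gamma_{1,i}\cdots\gamma_{k'-1,i})\xrightarrow{w_p}p\qquad\text{for almost all } i.\tag{4}$$
Fix one $w_p$ for each exit. Since $p$ is falling, (4) then holds for every larger $k'$ with the same $w_p$. There are finitely many exits. So we can fix $k\ge2$ such that, for every exit $p$, we have $|w_p|<k-1$ and (4) holds for each $k'\ge k$.

**Step III: Combining two rungs.** Fix one index $i$ such that (3) holds for $k$, the blocks $\gamma_{1,i},\dots,\gamma_{k-1,i}$ have type $e$, and the run in (4) exists for $k'=k$ and every exit. Put $\beta=\beta_{k,i}$ and $t=t_{k,i}$. Since $v_i\notin L(c_i)$, we have $t\notin L(q,\beta)$.

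Let $k'=k+|t|+1$. For almost all $j$, the word $\delta_j=\gamma_{k,j}\cdots\gamma_{k'-1,j}$ consists of $|t|+1$ blocks of type $e$. Since $v_i\in L_\infty$, for almost all $j$ we also have
$$t\in L(q,\ \delta_j\beta_{k',j}).\tag{5}$$
We claim that, for almost all $j$, we have $t\in L(q,\delta_j^n\beta)$ for all $n\ge1$.

*Case A: for almost all $j$, the word $t$ does not empty $\delta_j$ from $q$.* Then the claim follows directly from (5).

*Case B: otherwise.* Then there are a factorization $t=t't''$ and a state $p$ with $(q,\delta_j)\xrightarrow{t'}p$ for almost all $j$. This run empties $|t|+1$ blocks, so it empties one of them without reading a letter. After that block it is in a falling state, and it is in the same state after each later block. Hence $p$ is falling. The word $s_1\cdots s_{k-1}t'$ shows that $p$ is an exit.

By (5), $t''\in L(p,\beta_{k',j})$ for almost all $j$. By (4), the word
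$$v'=s_0\,w_p\,t''$$
therefore lies in $L_\infty$. Since $|w_p|<k-1\le|s_1\cdots s_{k-1}|$, it is shorter than $v_i$. The minimality of $v_i$ forces $v'\in L(c_i)$.

By the choice of $i$, the word $s_0w_p$ leads from $c_i$ to $(p,\beta)$. So $t''\in L(p,\beta)$. As $p$ is falling, we have $(q,\delta_j^n)\xrightarrow{t'}p$ for all $n\ge1$. Hence $t\in L(q,\delta_j^n\beta)$, which proves the claim.

Fix a $j$ satisfying all of the above, and put $\delta=\delta_j$ and $s=s_k\cdots s_{k'-1}$. Then (S2) holds, and $(q,\delta)\xrightarrow{s}q$. For $n\ge1$ we have $\tau(\delta^n)=e=\tau(\gamma_{1,i}\cdots\gamma_{k-1,i})$. Since $c_i$ is reachable, so is $(q_0,\gamma_{0,i}\delta^n\beta)$. Reading $s_0$ from there leads to $(q,\delta^n\beta)$, which gives (S1).

**Step IV: Periodic prefixes.** Let $n$ exceed the number of modes, and take a run from $(p_{\rm in},\bot)$ to $(q,\delta^n\beta)$. For each $0\le l<n$, consider the last configuration on this run of height at most $|\delta^l\beta|+1$. The height grows by at most one per step. So this configuration has the form $(p_l,Y_l\delta^l\beta)$, and the part $\delta^l\beta$ is never touched again.

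Two of these configurations, with indices $l<l'$, have the same mode $(p,Y)$. Put $b=l'-l$. The run splits into
$$(p_{\rm in},\bot)\xrightarrow{x}(p,Y\delta^l\beta),\qquad (p,Y)\xrightarrow{y}(p,Y\delta^b),\qquad (p,Y)\xrightarrow{z'}(q,\delta^{n-l'}).$$
With $z=z's^{n-b}$, the word $xy^az$ leads to $(q,\delta^{ab}\beta)$ for every $a\geq0$. For $a'\le a$, the word $xy^az(s^b)^{a'}$ thus leads to $(q,\delta^{(a-a')b}\beta)$. By (S2), $t$ is accepted from there iff $a'<a$. Hence $(x,y,z,s^b,t)$ is a staircase. ∎

### 6.2 Recognizing the two cases

**Proposition 6.1.** *The existence of a staircase is decidable for VPA and undecidable for DPDA.*

*Proof.* A deterministic VPA has no $\varepsilon$-moves, so Case B does not occur. By Steps III and IV, a staircase exists iff there are $q,\delta,\beta$ satisfying (S1) for some $s$, and a word $t\notin L(q,\beta)$ that is accepted from $(q,\delta)$ without emptying $\delta$.

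The reachable stacks, and the stacks that can be emptied from $q$ to $q$, form effectively regular sets. So (S1) depends only on $q$ and the images of $\delta$ and $\beta$ in a computable finite monoid. For each choice of these, one pushdown automaton can simulate both runs on $t$, since they push and pop at the same positions. It guesses the symbols of $\delta$ and $\beta$ as they are exposed. At the end, it checks that the guesses extend to words with the chosen images. It remains to test this automaton for emptiness.

For DPDA, let $L_1,L_2$ be simple deterministic languages. Inclusion between them is undecidable [10], and by Lemma 2.3 they have no ladders. With fresh letters $a,b,\#$, put
$$K=\{a^ib^j\#w\mid j<i,\ w\in L_1\}\ \cup\ \{a^ib^j\#w\mid j\ge i,\ w\in L_2\}.$$
If $w\in L_1\setminus L_2$, then $(\varepsilon,a,\varepsilon,b,\#w)$ is a staircase. Conversely, suppose $L_1\subseteq L_2$ and $(x,y,z,s,t)$ is a staircase. Its unique $\#$ lies in $x$, $z$ or $t$.

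- If it lies in $x$, we obtain a staircase for $L_1$ or $L_2$, which is impossible.
- If it lies in $z$, then for large $i$ the membership of $xy^izs^jt$ depends only on $j$, which is impossible.
- If $t=t_1\#w$, then all words $xy^izs^jt_1$ lie in $a^*b^*$, and $w\in L_2\setminus L_1$. Counting $a$ as a call and $b$ as a return, such a word has positive offset for $j=i$ and non-positive offset for $j<i$. So $y$ has negative offset and $s$ has positive offset. Then a $b$ precedes an $a$, a contradiction.

Thus $K$ has a staircase iff $L_1\not\subseteq L_2$. ∎
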